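# On the Lattice Gel'fand–Dikii Equations of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extended lattice Gel'fand–Dikii equations in quadrilateral form are constructed and characterized in every order $N\ge3$. The dependent variable is a degenerate flag with $N(N-1)/2$ components, attached to an $N\times N$ matrix $S$ with one-dimensional kernel. Its edge equations are closed by a single face equation containing a matrix that commutes with $S$. The resulting systems evolve in all four directions, have $N\times N$ Lax pairs and are multidimensionally consistent. They include the (B-2), (A-2), (C-3) and (C-4) equations of order $N$, and further types when $N\ge4$. In particular, the five-component (C-3) and (C-4) equations of order four become consistent after one explicit equation is added. Conversely, every consistent rational closure of the edge equations that distinguishes the lattice directions and can be solved backwards is one of these face equations.

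## 1 Introduction

The Gel'fand–Dikii (GD) hierarchy [7] consists of the isospectral flows of
$$L=\partial_x^N+u_2\partial_x^{N-2}+\dots+u_N .$$
The Korteweg–de Vries (KdV) and Boussinesq hierarchies are the cases $N=2$ and $N=3$. A fully discrete version was obtained by Nijhoff et al. [12] through direct linearization (DL). The DL scheme was extended in [17], where roots of unity are replaced by the roots of
$$G_N(\omega,k)=g(\omega)-g(k),\qquad g(\zeta)=\sum_{j=1}^N\alpha_j\zeta^j,\quad \alpha_N=1. \tag{1.1}$$

The lowest member is the lattice potential KdV equation
$$(x-\widehat{\widetilde x})(\widehat x-\widetilde x)=p^2-q^2,$$
where $\widetilde x=x(n+1,m)$ and $\widehat x=x(n,m+1)$. It has the property of multidimensional consistency (MDC) [1, 3, 11]. In the third order, Hietarinta [8] started from the edge equations
$$\text{(A)}\ \ \widetilde y=z\widetilde x-x,\qquad \text{(B)}\ \ \widetilde z=x\widetilde x-y,\qquad \text{(C)}\ \ x-\widetilde x=\widetilde yz$$
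and determined the face equations that make them consistent around the cube. He found four fully three-component systems, named (A-2), (B-2), (C-3) and (C-4).

Tela, Zhao and Zhang [15] derived five-component counterparts of order four. For (A-2) and (B-2) they found an extra equation which allows up-right evolution, and they verified MDC by direct calculation. They found no such equation for (C-3), so (C-3) and (C-4) were left without up-right evolution. The later work [18] gives bilinear forms and Casoratian solutions, with (C-3) in the same form. Multilinear equations in low orders are studied in [16], and new third-order systems appear in [13, 14]. For general $N$, MDC is known for the original hierarchy [10] and for the modified and Schwarzian hierarchies, which are periodic reductions [2, 6, 9]. To our knowledge, Hietarinta's list has not been carried to arbitrary order, and no uniqueness result of his kind is known for $N\ge4$.

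In this paper we obtain the following.

1. For every $N\ge3$ there are $N$ types of lattice GD-$N$ equations, the first three being B, A and C. All have four-directional evolution, a Lax pair and the MDC property (Theorems 4.1–4.3).
2. The GD-4 (C-3) and (C-4) equations of [15] are completed to MDC systems (Corollary 4.4).
3. Under two nondegeneracy conditions, the edge equations admit no other consistent rational closure (Theorem 5.1). No form is assumed for the closure.

Section 2 sets up the edge equations, and Section 3 presents the lattice equations. Evolution, Lax pairs and MDC are treated in Section 4, uniqueness in Section 5, and Section 6 contains concluding remarks. The two appendices give the proof of a lemma and soliton solutions.

## 2 Framework of degenerate flags

We work over $\mathbb C$. Covectors are rows, and $\langle\cdot\rangle$ denotes the linear span. In general arguments the lattice directions are numbered, with 1 standing for the tilde and 2 for the hat.

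### 2.1 Basic objects and their relations

Let $V=\mathbb C^N$ with $N\ge3$, and let $S$ be an endomorphism of $V$ with one-dimensional kernel. Fix a nonzero vector $\kappa$ and a nonzero covector $\varepsilon$ with
$$S\kappa=0,\qquad \varepsilon S=0 .$$
An *$S$-flag* is a sequence of subspaces $F=(F_1,\dots,F_{N-1})$ such that
$$\dim F_j=j,\qquad SF_j\subset F_{j+1}.$$
We put $F_0=0$ and $F_N=V$. Such sequences form a linear degeneration of the flag variety in the sense of [4].

Call $F$ *regular* if $F_1\not\subset\ker\varepsilon$ and $\kappa\notin F_j$ for $j\le N-1$. A regular flag determines a vector $\psi$ and a covector $\ell$ by
$$F_1=\langle\psi\rangle,\quad \varepsilon\psi=1,\qquad F_{N-1}=\ker\ell,\quad \ell\kappa=1 .$$
The dependent variable takes values in the variety $\mathcal F$ of regular $S$-flags. On every edge of the lattice we impose the *edge equations*
$$F_j\subset\widetilde F_{j+1},\qquad j=1,\dots,N-2. \tag{2.1}$$
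For vectors $\varphi_1,\dots,\varphi_{N-1}$, let $F(\varphi_1,\dots,\varphi_{N-1})$ denote the sequence
$$F_j=\langle S^{j-1}\varphi_1,\dots,S\varphi_{j-1},\varphi_j\rangle .$$

**Lemma 2.1.**

(i) *Every regular flag has the form $F(\varphi_1,\dots,\varphi_{N-1})$, and generic vectors give a regular flag. The variety $\mathcal F$ is irreducible of dimension $N(N-1)/2$.*

(ii) *If $\ell S^{N-1}\varphi\neq0$, which holds generically, there is exactly one $S$-flag $\widetilde F$ with $\widetilde F_1=\langle\varphi\rangle$ that satisfies (2.1). We denote it by $F*\varphi$. One has*
$$(F*\varphi)_{j+1}=F_j\oplus\langle S^j\varphi\rangle,\qquad F(\varphi_1,\dots,\varphi_{N-1})*\varphi_0=F(\varphi_0,\dots,\varphi_{N-2}).$$

(iii) *Given $\widetilde F$ and a covector $\ell$ with $\ell S^{N-1}\widetilde\psi\ne0$, there is exactly one $S$-flag $F$ with $F_{N-1}=\ker \ell$ that satisfies (2.1).*

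*Proof.* Since $\operatorname{rank}S^i\ge N-i$, vectors can be chosen one after another so that
$$S^{N-1}\varphi_0,\ S^{N-2}\varphi_1,\ \dots,\ \varphi_{N-1}$$
is a basis. Hence this holds for generic vectors. It follows that the $j$-th member of $F(\varphi_0,\dots,\varphi_{N-2})$ has dimension $j$ and that $S^{N-j}$ is injective on it. It also follows that $\ell S^{N-1}\varphi_0\ne0$ for $F=F(\varphi_1,\dots,\varphi_{N-1})$.

Conversely, a regular flag is obtained by choosing the lines $F_{j+1}/SF_j$ in $V/SF_j$ successively. These choices have dimensions $N-1,\dots,1$, which proves (i).

In (ii), $\widetilde F_{j+1}$ must contain $F_j$ and $S^j\varphi$. Moreover $S^j\varphi\notin F_j$, because $S^{N-1-j}F_j\subset\ker\ell$. In (iii), $F_j$ must lie in $\widetilde F_{j+1}\cap\ker(\ell S^{N-1-j})$. This space has dimension $j$, because it misses $S^j\widetilde\psi$. In both cases the spaces obtained form an $S$-flag. ∎

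Thus (2.1) amounts to $(N-1)(N-2)/2$ scalar equations. A generic edge is described either by a generic pair $(F,\widetilde\psi)$ or by a generic pair $(\widetilde F,\ell)$.

### 2.2 Edge equations on a quadrilateral

Take generic $F,\psi_1,\psi_2$ with $\varepsilon\psi_a=1$. Put $F^a=F*\psi_a$, and let $\ell_a$ be the covector of $F^a$.

**Lemma 2.2.** *A regular flag $F^{12}$ satisfies the edge equations with both $F^1$ and $F^2$ if and only if $F^{12}=F^1*\chi$ for a vector $\chi$ with*
$$S\chi=\psi_1-\psi_2. \tag{2.2}$$
*For every such $\chi$ one has $F^1*\chi=F^2*\chi$. There is a nonzero multiple $\ell'$ of $\ell$ such that*
$$\ell'S=\ell_1-\ell_2,\qquad \ell_1S^{N-1}\chi=-\ell'S^{N-1}\psi_2,\qquad \ell_2S^{N-1}\chi=-\ell'S^{N-1}\psi_1. \tag{2.3}$$

*Proof.* The plane $F^{12}_2$ contains $\psi_1$, $\psi_2$ and the nonzero vector $S\psi_{12}\in\ker\varepsilon$. So a multiple $\chi$ of $\psi_{12}$ satisfies (2.2).

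The covectors $\ell_1,\ell_2,\ell S$ lie in the two-dimensional annihilator of $F_{N-2}$. We have $\ell_aS^{N-2}\psi_a=0$, while $\ell_1S^{N-2}\psi_2\ne0$ generically. Hence $\ell_1\ne\ell_2$. Both $\ell S\neq0$ and $\ell_1-\ell_2$ vanish on $\kappa$, so they are proportional. The other two relations in (2.3) follow from (2.2) and $\ell_aS^{N-2}\psi_a=0$.

Therefore $F^1*\chi$ and $F^2*\chi$ are defined for every solution of (2.2). For $j\ge1$, the $(j+1)$-st member of each is $F_{j-1}+\langle S^{j-1}\psi_1,S^{j-1}\psi_2\rangle$. ∎

Equation (2.2) fixes $\chi$ up to a multiple of $\kappa$. So exactly one scalar equation is missing, in every order. In the opposite direction, $F_j=F^1_{j+1}\cap F^2_{j+1}$ for $j\le N-2$, and the edge equations leave only $F_{N-1}\supset SF_{N-2}$ free.

## 3 Lattice GD-$N$ type equations

### 3.1 Quadrilateral closed form

Let $K$ be an endomorphism of $V$ with
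$$KS=SK,\qquad K\kappa=\kappa,$$
and let $P\neq Q$ be lattice parameters. The *lattice GD-$N$ equation* associated with $(S,K)$ consists of (2.1) on all edges together with the *face equation*
$$\ell\big(K\chi-S^{N-1}(P\psi_1-Q\psi_2)\big)=0, \tag{3.1}$$
where $\chi$ is the multiple of $\psi_{12}$ satisfying (2.2). The equation is symmetric in the two directions. It is unchanged under $(K,P,Q)\mapsto(K+cS^N,P+c,Q+c)$.

In a suitable basis,
$$V=\mathbb C[t]/(t^{N-r})\oplus\mathbb C^r,\qquad S=t\oplus D,\qquad K=\alpha(t)\oplus C. \tag{3.2}$$
Here $0\le r\le N-1$, the matrix $D$ is invertible, $CD=DC$, and
$$\alpha(t)=1+\alpha_{N-1}t+\alpha_{N-2}t^2+\cdots=t^Ng(1/t).$$
In particular $\varepsilon K=\varepsilon$. We call $r$ the type of the equation. Appendix B shows how (1.1) enters as the dispersion relation.

### 3.2 Equations in components

Take $D=I$. Write $[t^k]$ for the coefficient of $t^k$, and set
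$$U_j=1+(-1)^j\sum_{i\ge0} u_{i,j}t^{i+j+1},\qquad U^*=1+\sum_{j\ge0} u_{0,j}(-t)^{j+1},$$
$$v=\sum_{j\ge0} v_j(-t)^j,\qquad w=\sum_{i\ge0} w_it^i .$$
In each case below, a generic flag has unique generators $\varphi_j$ of the stated form, and $\ell$ is given up to a factor.

Condition (2.1) is equivalent to $\varphi_j\in\widetilde F_{j+1}$ for all $j$. Comparing coefficients gives those of the following relations whose variables are present:
$$\begin{aligned}
u_{i+1,j}+\widetilde u_{i,j+1}&=\widetilde u_{i,0}u_{0,j}, &\qquad v_j+\widetilde v_{j+1}&=\widetilde v_0u_{0,j},\\
w_{i+1}-\widetilde w_i&=\widetilde u_{i,0}w_0, & x-\widetilde x&=\widetilde v_0w_0 .
\end{aligned}\tag{3.3}$$
Their hat versions hold as well.

**GD-$N$ (B-2), $r=0$:** The variables are $u_{i,j}$ with $i+j\le N-2$. Here $\varphi_{j+1}=U_j$ and $\ell(f)=[t^{N-1}](U^*f)$. Since $\chi=(\widetilde u_{0,0}-\widehat u_{0,0})\psi_{12}$, equation (3.1) reads
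$$[t^{N-1}]\big(\alpha\,U^*\,\widehat{\widetilde U}_0\big)=\frac{P-Q}{\widetilde u_{0,0}-\widehat u_{0,0}}. \tag{3.4}$$
For $g=\zeta^N$ this is in essence the hierarchy of [12], and we claim no novelty for that case.

**GD-$N$ (A-2), $r=1$:** The variables are $v_j$ with $j\le N-2$ and $u_{i,j}$ with $i+j\le N-3$. Here $\varphi_{j+1}=(U_j,(-1)^jv_j)$ and $\ell(f,c)=[t^{N-2}](vf)-c$. After absorbing $C$ into $P$ and $Q$, we obtain
$$[t^{N-2}]\big(\alpha\,v\,\widehat{\widetilde U}_0\big)=\frac{P\widetilde v_0-Q\widehat v_0}{\widehat u_{0,0}-\widetilde u_{0,0}}. \tag{3.5}$$

**GD-$N$ (C-3) and (C-4), $r=2$:** The variables are $x$, the $v_j$ and $w_j$ with $j\le N-3$, and $u_{i,j}$ with $i+j\le N-4$. Here
$$\varphi_1=(w,x,1),\qquad \varphi_{j+2}=(U_j,(-1)^jv_j,0),$$
$$\ell(f,c_1,c_2)=[t^{N-3}](vf)-c_1+xc_2 .$$
Now $\psi=\varphi_1/w_0$ and $\chi=(1/\widetilde w_0-1/\widehat w_0)\widehat{\widetilde\varphi}_1$. Equation (3.1) becomes
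$$[t^{N-3}]\big(\alpha\,v\,\widehat{\widetilde w}\big)+(-1,\ x)\,C\begin{pmatrix}\widehat{\widetilde x}\\1\end{pmatrix}=w_0\,\frac{P\widetilde v_0\widehat w_0-Q\widehat v_0\widetilde w_0}{\widehat w_0-\widetilde w_0}. \tag{3.6}$$

**Further types, $r\ge3$:** These do not exist in the third order. The first has $N=4$ and $r=3$. Take $\varphi_1=(1,X)$, $\varphi_2=(1,X')$ and $\varphi_3=(1,X'')$, and put $Y=X\times X'$ and $d=Y\cdot X''$. The variables are $X,Y\in\mathbb C^3$ with $X\cdot Y=0$, and the scalar $d$. The system is
$$\widetilde Y=\widetilde X\times X,\qquad \widetilde d=\widetilde X\cdot Y,\qquad \widehat{\widetilde X}=\frac{d\,(\widetilde X-\widehat X)}{Y\cdot\big((C-P)\widetilde X-(C-Q)\widehat X\big)},$$
together with the hat versions of the first two equations. The $3\times3$ matrix $C$ is arbitrary.

### 3.3 The GD-4 type equations: revisited

For $N=4$, equations (3.4)–(3.6) are the face equations of [15, Section 4.2] under the following identifications.

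| Equation | Variables of [15] | Our variables | $P$ | Omitted |
|---|---|---|---|---|
| (B-2) | $x,y,z,\xi,\eta$ | $u_{0,0},u_{1,0},u_{0,1},u_{2,0},u_{0,2}$ | $g(-p)$ | $u_{1,1}$ |
| (A-2) | $x,y,\eta,z,\xi$ | $v_0,v_1,v_2,u_{0,0},u_{1,0}$ | $G_4(-p,-a)$ | $u_{0,1}$ |
| (C-3) | $x,y,y_1,z,z_1$ | $x,v_0,v_1,w_0,w_1$ | $G_4(-p,-b)$ | $u_{0,0}$ |

Equation (3.4) also contains the removable constant $\alpha_1$, as in [18]. For (C-3) one takes $C=\operatorname{diag}(G_4(-a,-b),0)$, and its alternative form results from the shift $K\mapsto K-G_4(-a,-b)S^4$. For (C-4) one takes, in the notation of [15], $P=P_{a,b}$ and
$$C=\begin{pmatrix}0&-G_{a,b}^2\\-1&0\end{pmatrix}.$$

In each case the five retained variables describe $\psi$ and $\ell$, which satisfy $\ell S^2\psi=0$. The omitted variable describes $F_2$. Besides (3.1), the flag system implies
$$\ell_aS\psi=0\ \text{ on every edge},\qquad S\psi_{12}\in\langle\psi_1,\psi_2\rangle,\qquad \ell S\in\langle\ell_1,\ell_2\rangle, \tag{3.7}$$
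and, since $F_1\subset F_2^1\subset F_3^{12}$,
$$\ell_{12}\psi=0. \tag{3.8}$$
For types A and B, (3.8) is the extra equation introduced in [15]. For type C, (3.7) is equivalent to the equations of [15]:
$$x-\widetilde x=\widetilde yz,\qquad x-\widehat x=\widehat yz,$$
$$(\widetilde y_1+y)\widehat y=(\widehat y_1+y)\widetilde y,\qquad (\widehat z_1-\widehat{\widetilde z})\widetilde z=(\widetilde z_1-\widehat{\widetilde z})\widehat z .$$
Equation (3.8) supplies the missing one,
$$z\,\widehat{\widetilde y}_1=z_1\widehat{\widetilde y}+\widehat{\widetilde x}-x. \tag{3.9}$$

**Remark 3.1.** The DL solutions of (C-3) satisfy (3.9). Indeed, with $u=u_0+z_0$ in the notation of [15], the DL relations for $s_a$ and $t_b$ become $y+\widetilde y_1=\widetilde yu$ and $z_1-\widetilde z=\widetilde uz$. These are the remaining edge equations in (3.3).

## 4 MDC property and Lax representation

### 4.1 Evolution

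To the edge $(F,F^a)$ with parameter $P_a$ we attach the matrix
$$T_a(\lambda)=S+\frac{\psi_a\,\ell\,(K-\lambda S^N)}{(\lambda-P_a)\,\ell S^{N-1}\psi_a}. \tag{4.1}$$
It does not depend on the scaling of $\psi_a$ or $\ell$. Here $P_1=P$ and $P_2=Q$.

The matrix is invertible for $\lambda\ne P_a$. Indeed, suppose $T_a\chi=0$. Applying $\varepsilon$ gives $\ell(K-\lambda S^N)\chi=0$. Then $S\chi=0$, so $\chi=c\kappa$, and $c=\ell(K-\lambda S^N)\chi=0$.

Under (2.2), the face equation says that $\ell(K-QS^N)\chi=(P-Q)\ell S^{N-1}\psi_1$. Hence (2.2) and (3.1) together are equivalent to
$$T_1(Q)\chi=-\psi_2, \tag{4.2}$$
where the converse is seen by applying $\varepsilon$.

**Theorem 4.1.** *Generic values at any three vertices of a quadrilateral, subject to the edge equations between them, determine the value at the fourth vertex uniquely and rationally.*

*Proof.* For fixed $F$ and $F^1$, equation (4.2) is a projective automorphism $\psi_2\mapsto\psi_{12}$. With Lemma 2.2 this gives the up-right and up-left evolutions, and it shows that $(F^1,F^{12})$ is again a generic edge. The down-right evolution follows by symmetry.

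Now let $F^1,F^2,F^{12}$ be given. They determine $\chi$ and $F_1,\dots,F_{N-2}$. The vector $\omega=K\chi-S^{N-1}(P\psi_1-Q\psi_2)$ satisfies $\varepsilon\omega=\varepsilon\chi\ne0$. So (3.1) gives $F_{N-1}=SF_{N-2}\oplus\langle\omega\rangle$. The map $(F,F^1,F^2)\mapsto(F^1,F^2,F^{12})$ is therefore generically injective. By Lemma 2.1, its source and target are irreducible of the same dimension, so it is birational. ∎

### 4.2 Lax representation

As in [3, 11], we read (4.2) as a linear problem, $\Phi=T_1\widetilde\Phi$ and $\Phi=T_2\widehat\Phi$. Let $T_2^{(1)}$ and $T_1^{(2)}$ be the matrices of the edges $(F^1,F^{12})$ and $(F^2,F^{12})$.

**Theorem 4.2.** *Let $F,F^1,F^2$ be generic, and let the edge equations hold on the quadrilateral. Then the face equation is equivalent to*
$$T_1(\lambda)T_2^{(1)}(\lambda)=T_2(\lambda)T_1^{(2)}(\lambda)\quad\text{for all }\lambda. \tag{4.3}$$

*Proof.* Replace $\ell$ by the multiple $\ell'$ of Lemma 2.2, and put
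$$a=\ell S^{N-1}\psi_1,\qquad b=\ell S^{N-1}\psi_2,\qquad E=K-\lambda S^N .$$
Then $\ell E\chi=\ell K\chi-\lambda(a-b)$. By (2.3),
$$T_1=S+\frac{\psi_1\ell E}{(\lambda-P)a},\qquad T_2^{(1)}=S-\frac{\chi\ell_1E}{(\lambda-Q)b},$$
$$T_2=S+\frac{\psi_2\ell E}{(\lambda-Q)b},\qquad T_1^{(2)}=S-\frac{\chi\ell_2E}{(\lambda-P)a}.$$
Since $ES=SE$, the two sides of (4.3) equal $S^2+\dfrac{B_iE}{(\lambda-P)(\lambda-Q)ab}$ for $i=1,2$, where
$$\begin{aligned}
B_1&=-(\lambda-P)a(\psi_1-\psi_2)\ell_1+(\lambda-Q)b\,\psi_1(\ell_1-\ell_2)-(\ell E\chi)\psi_1\ell_1,\\
B_2&=-(\lambda-Q)b(\psi_1-\psi_2)\ell_2+(\lambda-P)a\,\psi_2(\ell_1-\ell_2)-(\ell E\chi)\psi_2\ell_2 .
\end{aligned}$$
Subtraction yields
$$B_1-B_2=(Pa-Qb-\ell K\chi)(\psi_1\ell_1-\psi_2\ell_2).$$
The scalar factor vanishes exactly when (3.1) holds. The matrix $(\psi_1\ell_1-\psi_2\ell_2)E$ is nonzero, because it maps $\kappa$ to $\psi_1-\psi_2$. ∎

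### 4.3 MDC property

**Theorem 4.3.** *For every $N\ge3$, every $S$ and $K$ as above, and pairwise distinct lattice parameters, the lattice GD-$N$ equation is multidimensionally consistent.*

*Proof.* Take generic $F,\psi_1,\psi_2,\psi_3$. By (4.2), the data on the three upper faces of the cube are generic as well. Let $\psi_{123}$ be computed on the face based at $F^1$, and $\psi'_{123}$ on the face based at $F^2$. Applying (4.2) twice gives
$$T_1(P_3)T_2^{(1)}(P_3)\psi_{123}\ \propto\ \psi_3\ \propto\ T_2(P_3)T_1^{(2)}(P_3)\psi_{123}' .$$
The two matrix products are invertible, and they are equal by (4.3). Hence $\psi_{123}=\psi'_{123}$, and by Lemma 2.2 both faces give the flag $F^{12}*\psi_{123}$. The third face is handled by permuting the directions.

For a cube of higher dimension we use induction. Two faces at the top vertex which share a direction lie in a common three-dimensional cube, so they give the same value. ∎

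**Corollary 4.4.** *The five-component GD-4 (C-3) equation, its alternative form and the GD-4 (C-4) equation of [15], each supplemented by (3.9), allow up-right evolution and are multidimensionally consistent.*

*Proof.* Take generic initial data $(\psi,\ell)$ and $(\psi_a,\ell_a)$ satisfying the first and third relations in (3.7). The plane $F_2=\ker\ell_a\cap\ker(\ell S)$ does not depend on $a$. It contains $S\psi$, and $SF_2\subset\ker\ell$. So $F=(\langle\psi\rangle,F_2,\ker\ell)$ is an $S$-flag, and
$$(F*\psi_a)_3=F_2+\langle S^2\psi_a\rangle=\ker\ell_a .$$
The data therefore lift to flags. The solution given by Theorem 4.3 projects to a solution of (3.1), (3.7) and (3.8) on the whole cube. These equations determine the evolution uniquely: they fix $\psi_{12}$ through (4.2), and $\ell_{12}$ must annihilate the independent vectors $\psi,S\psi_1,S\psi_2$. ∎

## 5 Uniqueness of the face equation

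### 5.1 Consistent closures

Fix a covector $\rho$ with $\rho\kappa=1$. If $\varepsilon\kappa\ne0$, we normalize $\varepsilon\kappa=1$ and take $\rho=\varepsilon$.

By Lemma 2.2, any rational rule that produces a regular $F^{12}$ compatible with the edge equations is given by a rational function $G$ through
$$S\chi=\psi_1-\psi_2,\qquad \rho\chi=G(F,\psi_1,\psi_2).$$
We call $G$ a *closure*. Place closures $G_{12},G_{23},G_{31}$ on the faces of the cube, with the same closure on opposite faces. Set $G_{ba}(F,\psi_b,\psi_a)=-G_{ab}(F,\psi_a,\psi_b)$. Consider three conditions.

- **(H1)** For generic data, the three values of $F^{123}$ are defined and coincide.
- **(H2)** $G_{ab}\ne G_{ac}$ as functions whenever $a,b,c$ are distinct.
- **(H3)** Some $G_{ab}$ changes when $F_{N-1}$ is varied with all other data fixed.

Condition (H2) says that the directions are distinguished, as they are by lattice parameters. Condition (H3) is necessary for down-left evolution.

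**Theorem 5.1.** *Three closures satisfy (H1)–(H3) if and only if they are the face equations (3.1) for one matrix $K$ with $KS=SK$ and $K\kappa=\kappa$, and pairwise distinct constants $P_1,P_2,P_3$. These data are unique up to $(K,P_a)\mapsto(K+cS^N,P_a+c)$.*

For $N=3$ and $D=I$, this recovers the four three-component systems of [8]. The separation of variables in Step 1 below and the pole argument in Appendix A follow Hietarinta's strategy for that case. The remaining functional equations are solved in all orders by the next lemma.

**Lemma 5.2.** *Let $Z$ be a rational map from $\mathcal F$ to a vector space.*

(a) *If $Z(F*\varphi)$ does not depend on $\varphi$, then $Z$ is constant.*

(b) *Let $\eta\neq0$ be a rational map from $\mathcal F$ to $V^*$. Suppose that the derivative of $Z(F*\varphi)$ with respect to $\varphi$ vanishes on $\ker\eta(F*\varphi)$, and that $Z$ changes when only $F_{N-1}$ is varied. Then $\eta$ is proportional to $\ell S^{N-2}$, and $Z$ is a function of $\ell$ alone.*

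*Proof.* Put $\eta=0$ in case (a). Regard $Z$ as a function of $\varphi_1,\dots,\varphi_{N-1}$, and let $\partial_j(u)$ be the derivative with respect to $\varphi_j$ in the direction $u$. By Lemma 2.1(ii), $\partial_1(u)Z=0$ for $u\in\ker\eta(F)$ at every generic tuple.

For $j\ge2$, the substitution $\varphi_j\mapsto\varphi_j+cS^{j-1}\varphi_1$ does not change the flag. Therefore
$$Z(\varphi_1+\tau u,\dots,\varphi_j+cS^{j-1}\varphi_1,\dots)=Z(\varphi_1+\tau u,\dots,\varphi_j-c\tau S^{j-1}u,\dots).$$
Differentiating at $\tau=0$ gives
$$\partial_j(S^{j-1}u)Z=0\qquad\text{for }u\in\ker\eta(F)\text{ and all }j. \tag{5.1}$$
Also $\partial_j(u')Z=0$ for $u'\in F_j$, since such a variation leaves the flag unchanged. Repeated use of $V=\langle\varphi_i\rangle+SV$ shows that $V=S^{j-1}V+F_j$. This proves (a).

In case (b), $\partial_{N-1}(u)Z=(\ell u)Z'$ for some $Z'\ne0$. So (5.1) gives $\ker\eta\subset\ker(\ell S^{N-2})$, and the two covectors are proportional.

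Now let $y$ satisfy $\ell S^{N-1-j}y=0$, and write $y=S^{j-1}u+u'$ with $u'\in F_j$. Then $\ell S^{N-2}u=0$, and hence $\partial_j(y)Z=0$. The tuples with a given $\ell$ form an open subset of the linear space defined by $\ell S^{N-1-j}\varphi_j=0$, $1\le j\le N-1$. We have shown that $Z$ is constant on it. ∎

### 5.2 Proof of Theorem 5.1

Write $\ell K=\rho-\theta S$, which is possible because $\ell K\kappa=1$. Then (3.1) is the closure
$$G_{ab}=\theta(\psi_a-\psi_b)+\ell S^{N-1}(P_a\psi_a-P_b\psi_b).$$
It satisfies (H2), and it satisfies (H1) and (H3) by Theorems 4.3 and 4.1. Setting $\psi_a=\psi_b$ recovers $P_a-P_b$. Once the $P_a$ are fixed, $G_{ab}$ determines $\theta S$, and hence $K$. This proves the last assertion.

It remains to prove necessity. Assume (H1)–(H3).

**Step 1: separation of variables.** We use the following fact three times. Suppose rational functions $C_{ab}(F,\psi_a,\psi_b)$ satisfy $C_{12}+C_{23}+C_{31}=0$. Then $C_{ab}=c_a(F,\psi_a)-c_b(F,\psi_b)$ for some rational $c_a$. Indeed, fixing a generic $\psi_3$ gives $C_{12}=c_1-c_2$. After that, $c_2-C_{23}=C_{31}+c_1$ depends only on $F$ and $\psi_3$.

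Let $\chi_{ab}=-\chi_{ba}$ be the vector defined by $G_{ab}$. Put $e_{ab}=\varepsilon\chi_{ab}$ and $\psi_{ab}=\chi_{ab}/e_{ab}$. The three upper faces produce vectors with
$$S\chi^1=\psi_{12}-\psi_{13},\qquad S\chi^2=\psi_{23}-\psi_{12},\qquad S\chi^3=\psi_{13}-\psi_{23}.$$
The right-hand sides are nonzero, and the $\chi^a$ are proportional by (H1). Hence the $\psi_{ab}$ are collinear, and the $\chi_{ab}$ are linearly dependent. Applying $S$ and using the independence of $\psi_1,\psi_2,\psi_3$, we get
$$\chi_{12}+\chi_{23}+\chi_{31}=0. \tag{5.2}$$
Applying $\rho$ gives $G_{ab}=f_a(F,\psi_a)-f_b(F,\psi_b)$. By (H2), the $f_a$ are pairwise different. We extend each $f_a$ to $V$ as a homogeneous function of degree one.

Let $R:\ker\varepsilon\to V$ be the linear map with $SR=1$ and $\rho R=0$. Restrict to a generic line, $\psi_a=\psi^0+td$ and $\psi_b=\psi^0+ud$ with $\varepsilon d=0$. Then
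$$\chi_{ab}=(t-u)(Rd+\sigma\kappa),\qquad \sigma=\frac{f_a(t)-f_b(u)}{t-u}. \tag{5.3}$$
The function $\sigma$ has a pole at $u=t$, so it is not constant in $u$. Therefore $\psi_b\mapsto\psi_{ab}$ is dominant, and the data on the upper faces are generic.

The sum $\chi^1+\chi^2+\chi^3$ is a multiple of $\chi^1$ annihilated by $S$, so it vanishes. Apply $\rho$ to it and separate variables. This gives functions $h_a(F,\psi_a)$ such that
$$m_{ab}:=f_b(F^a,\psi_{ab})-h_a=f_a(F^b,\psi_{ab})-h_b .$$
In particular $\rho\chi^1=m_{12}-m_{13}$ and $\rho\chi^3=m_{13}-m_{23}$.

By (5.2), $e_{12}S\chi^1=e_{23}S\chi^3$, and hence $e_{12}\chi^1=e_{23}\chi^3$. Applying $\rho$ gives $e_{12}m_{12}+e_{23}m_{23}+e_{31}m_{31}=0$. A third separation yields
$$f_b(F^a,\chi_{ab})=h_a(F,\psi_a)\,\varepsilon\chi_{ab}+k_a(F,\psi_a)-k_b(F,\psi_b). \tag{5.4}$$

**Step 2: linearity.** By Lemma A.1, $f_b(F,\psi)=\theta_b(F)\psi$ for a covector $\theta_b$. Then (5.4) shows that $k_b(F,\psi)=k_b(F)\psi$ is linear too. Put
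$$\gamma_b=\rho-\theta_bS,\qquad \mu_{ab}=\mu_{ba}=\frac{(k_a-k_b)\psi}{(\theta_a-\theta_b)\psi}.$$
We have $\gamma_b\chi_{ab}=(\theta_a-\theta_b)\psi_a$. So $k_a\psi_a-k_b\psi_b=(k_bS+\mu_{ab}\gamma_b)\chi_{ab}$, with $\mu_{ab}$ evaluated at $\psi_a$. The vectors $\chi_{ab}$ span $V$ as $\psi_b$ varies. Thus (5.4) becomes
$$\theta_b(F*\psi)=h_a\varepsilon+k_bS+\mu_{ab}\gamma_b\qquad(a\ne b). \tag{5.5}$$

**Step 3: $h_a$ and $\mu_{ab}$ do not depend on their indices.** Call $b$ *exceptional* if $\gamma_b$ is proportional to $\varepsilon$. Let $\{a,b,c\}=\{1,2,3\}$. The left-hand side of (5.5) does not involve $a$. So if $b$ is not exceptional, then $h_a=h_c$ and $\mu_{ab}=\mu_{cb}$. It therefore suffices to show that at most one index is exceptional.

Suppose that $a$ and $b$ are exceptional. Since $\gamma_b\kappa=1$, we have $\varepsilon\kappa\ne0$. Hence $\rho=\varepsilon=\gamma_a=\gamma_b$, and $\theta_a,\theta_b$ are multiples of $\varepsilon$.

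If $c$ is not exceptional, then $h_a=h_b$, and (5.5) gives $\theta_a\kappa=\theta_b\kappa$. Thus $\theta_a=\theta_b$, contrary to (H2).

If $c$ is exceptional too, then (5.5) gives $k_iS^2=0$ for all $i$. Here $S^2V=SV$, so every $k_i$ is a multiple of $\varepsilon$, and the $\mu_{ij}$ do not depend on $\psi$. Then
$$(\theta_a-\theta_b)(F*\psi)=(\mu_{ca}-\mu_{cb})\varepsilon$$
does not depend on $\psi$, and the same holds for the other pairs. By Lemma 5.2(a), all three closures are constant, contrary to (H3).

We may now write $h$ and $\mu$ without indices.

**Step 4: the lattice parameters.** Put $\delta=\theta_1-\theta_2$, $k=k_1-k_2$ and $\widetilde F=F*\psi$. From (5.5),
$$\delta(\widetilde F)=(k-\mu\delta)S,\qquad \mu=\frac{k\psi}{\delta\psi}. \tag{5.6}$$
Since $\delta\ne0$, the covectors $k$ and $\delta$ are independent. So $\mu$ is a ratio of linear forms in lowest terms. Because $\mu_{32}=\mu$, there is a scalar function $c(F)$ with
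$$(k_3-k_2,\ \theta_3-\theta_2)=c(F)\,(k,\delta).$$
The analogue of (5.6) for $\theta_3-\theta_2$ gives $c(\widetilde F)=c(F)$, so $c$ is constant by Lemma 5.2(a).

Thus $\theta_a=\theta_2+c_a\delta$ with pairwise distinct constants $c_a$. With $\Gamma=\gamma_2$, the closures take the form
$$\Gamma\chi_{ab}=\delta(c_a\psi_a-c_b\psi_b). \tag{5.7}$$

**Step 5: the matrix $K$.** The covector $k-\mu\delta$ annihilates $\psi$, and its product with $S$ is $\delta(\widetilde F)$. These two properties determine it, so it is a function $\eta(\widetilde F)$ of $\widetilde F$ alone. In particular $\delta=\eta S$.

Put $Z=(\Gamma,\eta)$. Equations (5.5) and (5.6) give
$$Z(\widetilde F)=\big(\rho-k_2S^2,\ k\big)-\mu\,Z(F)S, \tag{5.8}$$
where the first term depends only on $F$. The derivative of $\mu$ with respect to $\psi$ is $\eta(\widetilde F)/(\delta\psi)$. By (5.7) and (H3), $Z$ changes when only $F_{N-1}$ is varied. So Lemma 5.2(b) applies, and
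$$Z=Z(\ell),\qquad \eta=\beta(\ell)\,\ell S^{N-2}$$
for a scalar function $\beta\neq0$.

When $\psi$ varies with $F$ fixed, $\widetilde\ell$ moves along a line with direction $\ell S$, by (2.3). Differentiating (5.8) therefore gives
$$dZ_{\widetilde\ell}(\ell S)=\nu\,Z(\ell)S \tag{5.9}$$
for some scalar $\nu$. By Lemma 2.1(iii), this holds for independent generic $\ell$ and $\widetilde\ell$.

The second component of (5.9) reads
$$d\beta_{\widetilde\ell}(\ell S)\,\widetilde\ell S^{N-2}+\beta(\widetilde\ell)\,\ell S^{N-1}=\nu\beta(\ell)\,\ell S^{N-1}.$$
Evaluating it on $\psi$ gives $\beta(\widetilde\ell)=\nu\beta(\ell)$. It follows that $d\beta_{\widetilde\ell}(\ell S)=0$. The covectors $\ell S$ span the tangent space of the hyperplane $\ell\kappa=1$. Hence $\beta$ is constant and $\nu=1$.

The first component of (5.9) is now $d\Gamma_{\widetilde\ell}(\ell S)=\Gamma(\ell)S$. The right-hand side does not involve $\widetilde\ell$, so $\Gamma$ is affine. That is, $\Gamma=\ell K$ for a constant matrix $K$. The same equation then gives $SK=KS$, and $\Gamma\kappa=1$ gives $K\kappa=\kappa$. Finally, (5.7) is (3.1) with $P_a=\beta c_a$. ∎

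## 6 Conclusions and remarks

We have shown that the extended lattice GD equations have the same structure in every order. There are parameter-free edge equations and one face equation, and under (H2) and (H3) the face equation is forced by consistency. The surplus equations needed in the five-component systems of [15] come from omitting the middle member of the flag. Once it is restored, types A, B and C are treated by one argument.

We close with some remarks on the scope of these results. First, Theorem 5.1 classifies closures of (2.1), and not all possible edge equations. Secondly, its hypotheses exclude some consistent systems. In the third order, (B-1) of [8] violates (H2), while (A-1), (C-1) and (C-2) violate (H3). We have not classified such degenerate closures for $N\ge4$. Thirdly, the zero-curvature condition is equivalent to the face equation only when the edge equations are given. Finally, invertible $S$ and the one-component forms of the equations have not been considered.

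## Appendix A. Linearity of the functions $f_b$

**Lemma A.1.** *If $f_a\ne f_b$ and (5.4) holds, then $f_b(F,\cdot)$ is linear.*

*Proof.* Suppose not. Then for generic $F$, the function $f_b$ is not affine on a generic line in the hyperplane $\varepsilon\psi=1$. Restrict to such a line as in (5.3). Dividing (5.4) by $t-u$ gives
$$\Phi(t,\sigma)=\frac{k_a(t)-k_b(u)}{t-u}$$
for a rational function $\Phi$. Letting $u\to t$, we see that as $\sigma\to\infty$,
$$\Phi(t,\sigma)=\mu(t)\sigma+\nu(t)+O(1/\sigma),\qquad \mu=\frac{k_a-k_b}{f_a-f_b}.$$
Put $k=k_a-\mu f_a=k_b-\mu f_b$. Then
$$\Phi-\mu(t)\sigma=\frac{k(t)-k_b(u)+\mu(t)f_b(u)}{t-u}\ \longrightarrow\ \nu(t)\qquad\text{whenever }\sigma\to\infty. \tag{A.1}$$

Since $f_b$ is not affine, it either has a finite pole $u_*$ or is a polynomial of degree at least two. In the second case put $u_*=\infty$. In both cases $\sigma\to\infty$ as $u\to u_*$.

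Compare (A.1) for two generic values $t$ and $t'$. We find that $(\mu(t)-\mu(t'))f_b(u)$ is $O(1)$ at a finite $u_*$, and $O(u)$ at $u_*=\infty$. Hence $\mu$ is constant, and the fraction in (A.1) is $(k(t)-k(u))/(t-u)$. Its limits as $u\to t$ and as $u\to u_*$ agree, so
$$k'(t)=\frac{k(t)-k(u_*)}{t-u_*}\qquad\text{or}\qquad k'(t)=\lim_{u\to\infty}\frac{k(u)}u .$$
In either case $k$ is affine in $t$.

The line was generic. So $\mu$ does not depend on $\psi$, and $k$ is given by a covector. Equation (5.4) now reads
$$f_b(F^a,\chi_{ab})=(h_a\varepsilon+kS+\mu\rho)\chi_{ab}.$$
Since $\psi_b\mapsto\psi_{ab}$ is dominant, $f_b(F^a,\cdot)$ is linear. But $F^a$ is generic, which is a contradiction. ∎

## Appendix B. Soliton solutions

We adapt the standard construction of discrete solitons by rational wave functions (cf. [5]). In (3.2) take $D=I$ and $C=g(A)$, where $A$ is an $r\times r$ matrix with a cyclic vector $\mathbf w$. Let $P=g(-p)$ and $Q=g(-q)$, with $A+p$ and $A+q$ invertible. Choose $2M$ distinct points $k_i,k_i'$ with $G_N(k_i',k_i)=0$, different from $-p$, $-q$ and the eigenvalues of $A$.

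Let $W=W(n,m)$ be the space of functions
$$f=h(\zeta)(\zeta+p)^{-n}(\zeta+q)^{-m},\qquad h\text{ a polynomial},$$
such that $f(k_i)=c_if(k_i')$ for $i=1,\dots,M$. In terms of $h$, these conditions contain the plane wave factors
$$\Big(\frac{p+k_i}{p+k_i'}\Big)^n\Big(\frac{q+k_i}{q+k_i'}\Big)^m .$$
For $\deg f\le d$, put $[f]_d=(t^df(1/t),\,f(A)\mathbf w)\in V$. Then $[f]_{d+1}=S[f]_d$ and $[gf]_{d+N}=K[f]_d$.

**Proposition B.1.** *For constants $c_i$ outside a countable union of hypersurfaces, the spaces*
$$F_j(n,m)=\{[f]_{d_j}:\ f\in W,\ \deg f\le d_j\},\qquad d_j=M-n-m+j-1,$$
*solve the lattice GD-$N$ equation.*

*Proof.* When all $c_i=0$, the polynomial $h$ is any multiple of $\prod_i(\zeta-k_i)$. Since $\mathbf w$ is cyclic, $[\,\cdot\,]_{d_N}$ then maps the elements of $W$ of degree at most $d_N$ isomorphically onto $V$. So the $F_j$ form a regular $S$-flag, and this open condition persists for generic $c_i$. The inclusions $W\subset\widetilde W$ and $W\subset\widehat W$ give (2.1).

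Let $f_1\in\widetilde W$ and $f_2\in\widehat W$ be the monic elements of degree $d=M-n-m-1$. Then $\psi_a=[f_a]_d$ and $\chi=[f_1-f_2]_{d-1}$. We have $(g-P)\widetilde W\subset W$ and $(g-Q)\widehat W\subset W$. Hence
$$g(f_1-f_2)-Pf_1+Qf_2$$
lies in $W$, and its degree is at most $d-1+N=d_{N-1}$. Its image $K\chi-S^{N-1}(P\psi_1-Q\psi_2)$ therefore lies in $F_{N-1}$, which is (3.1). ∎
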